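\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\G}{\ensuremath{\mathcal G}}
\newcommand{\LG}{\ensuremath{LG^\omega}}
\newcommand{\D}{\mathcal D}
\newcommand{\Lr}{\mathcal L}
\newcommand{\Rr}{\mathcal R}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cas}[1]{[\![#1]\!]}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\name}{\mathit{name}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\defL}{\ensuremath{\mathit{def}\mathcal L}}
\newcommand{\defR}{\ensuremath{\mathit{def}\mathcal R}}
\newcommand{\HA}{\ensuremath{\mathrm{HA}}}
\newcommand{\PCA}{\ensuremath{\Pi^1_1\text{-}\mathrm{CA}_0}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\hID}{\widehat{\mathrm{ID}}{}}
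\newcommand{\parag}[1]{\smallskip\noindent{\bf #1}\quad}

\title{Characterizing provability for generic judgments\\ and recursive definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logic \G\ of Gacek, Miller and Nadathur, which underlies the Abella
prover, combines the $\nabla$-quantifier with recursive definitions and
with case analysis by higher-order unification. It is known to be
consistent, but its theorems have not been characterized. We give a
semantics for which it is sound and complete. A frame is a tree whose
edges carry substitutions, and terms, names and numbers keep their
ordinary meaning. The theorem covers all formulas and all definitions,
and it extends to the classical and the (co)inductive versions of the
logic. For properties such as bisimilarity, completeness holds even
with respect to genuine least and greatest fixed points, provided that
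invariants may be given by infinitely many clauses. Completeness
depends on case analyses with infinitely many branches, and we measure
what is lost without them. Finite derivations prove exactly the
arithmetical theorems of Heyting arithmetic. With induction over
definitions they prove exactly the $\Pi^0_2$ theorems of \PCA. In
particular, normalization for System~F is derivable in \G\ but has no
finite derivation.
\end{abstract}

\section{Introduction}

Logics of definitions allow one to reason about a programming language
directly from its inference rules. The logic \G\ \cite{GMN08} collects
the devices that were developed for this purpose: $\lambda$-terms
represent syntax with binding, the $\nabla$-quantifier \cite{MT05}
introduces fresh names, and recursive definitions, whose heads may
contain $\nabla$, support case analysis. Extended with induction and
co-induction \cite{GMN11}, it is the foundation of Abella
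\cite{Abella}. Work on its meta-theory has concentrated on
cut-elimination and consistency. We take up two further questions.
Which statements does \G\ prove? And how much of this survives when
derivations have to be finite objects that a machine can check? We
first review three natural interpretations of \G, none of which answers
the first question, and then describe one that does.

\subsection{Three interpretations that are not complete}

\parag{(1) Closed terms}
Quantifiers may be taken to range over closed terms. This reading is
sound, but it validates $\forall x,y.\,(x=y\lor x\neq y)$, which \G\
does not prove. The omission matters in applications: it is the reason
why the usual definition of bisimulation for the $\pi$-calculus yields
open rather than late bisimulation \cite{TM10}.

\parag{(2) Open terms}
One may instead form a Kripke model whose worlds are sets of
eigenvariables and in which every substitution leads to an accessible
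world. This model accounts for open bisimulation. However, it refutes
the formula just mentioned, and \G\ does not do that either.

\parag{(3) Kripke models with standard numbers}
Admitting more Kripke models does not close the gap. All those in which
the natural numbers are the usual ones validate a principle that is not
derivable in \G, as Section~\ref{sec:examples} shows.

\subsection{Interpreting sequents over trees of substitutions}

An eigenvariable stands for a term about which more may be learned.
Reading (1) assumes that everything is known already, and reading (2)
assumes that anything may still be learned. We let the possible futures
be given by an arbitrary tree of substitutions. A disjunction or an
existential statement is true if it is witnessed sooner or later on
every branch, as in the models of Beth. The tree contains no formulas
or proofs, and it is not required to satisfy any axioms. We obtain the
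following results.

\begin{itemize}
\item A sequent is derivable in \G\ if and only if it is valid over all
  trees of substitutions (Theorem~\ref{thm:main}). No restriction is
  placed on the sequent or on the definition. To our knowledge, this is
  the first completeness theorem for a logic that has both $\nabla$ and
  case analysis on definitions.
\item For a class of formulas that includes simulation and bisimulation
  over arbitrary specifications, the logic is complete for genuine
  least and greatest fixed points, once invariants may be listed by
  infinitely many clauses. A single tree then suffices
  (Theorem~\ref{thm:must}).
\item Finite derivations have the strength of Heyting arithmetic, with
  ordinal $\varepsilon_0$. Excluded middle raises this to $\Gamma_0$,
  and induction over definitions raises it to the strength of \PCA\
  (Theorem~\ref{thm:strength}). None of these systems proves
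  normalization for System~F, even with logical relations in the style
  of Tait (Corollary~\ref{cor:F}).
\item Allowing $\nabla$ in the heads of clauses strictly increases what
  can be expressed, but it adds no theorems in the language of the
  earlier logic \LG\ (Proposition~\ref{prop:names}).
\end{itemize}

It may be surprising that a logic whose induction rule uses only
first-order invariants can be complete for models with standard
numbers. The explanation is that case analysis on one higher-order
equation already enumerates the numerals (Lemma~\ref{lem:num}).

\subsection{An outline of the paper}

Section~\ref{sec:logic} recalls \G\ and defines its models, and
Section~\ref{sec:complete} proves soundness and completeness.
Section~\ref{sec:fix} treats least and greatest fixed points and
Section~\ref{sec:finite} treats finite derivations.
Section~\ref{sec:examples} uses small trees to obtain unprovability
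results. The last two sections discuss related and future work.

\section{The logic \G\ and its models}\label{sec:logic}

\subsection{The basic syntax}

Terms are simply typed $\lambda$-terms, identified up to
$\beta\eta$-conversion. They are built from variables, countably many
ordinary constants, and countably infinitely many \emph{nominal
constants} of each type. The type of formulas does not occur in these
types. Formulas are built from atoms $p\,\vec t$, over countably many
predicates, by $\top,\bot,\land,\lor,\supset,\forall,\exists$ and
$\nabla$. There is a base type with constants $0$ and $s$ and a special
predicate $\nat$ on it. The terms $s^k0$ are the \emph{numerals}.

The set of nominal constants in $B$ is $\supp(B)$. A \emph{permutation}
$\pi$ is a type-preserving permutation of finitely many nominal
constants, and $B\approx B'$ means that $B'=\pi.B$ for some $\pi$. A
\emph{signature} $\Sigma$ is a finite set of variables. An expression is
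\emph{over} $\Sigma$ if its free variables lie in $\Sigma$; it may
contain any nominal constants. A substitution $\theta:\Sigma\to\Sigma'$
maps the variables of $\Sigma$ to terms over $\Sigma'$. It \emph{avoids}
a set of nominal constants if none of them occurs in its range.

We write $B\theta$ for ordinary substitution. Following \cite{GMN11}, we
write $B\cas\theta$ for $(\pi.B)\theta$, where $\pi$ is chosen so that
$\theta$ avoids $\supp(\pi.B)$. Up to $\approx$, the result does not
depend on this choice, and it does not change if $B$ or $\theta$ is
permuted. Moreover $B\cas\theta\cas{\theta'}\approx B\cas{\theta''}$,
where $\theta''$ is the composite of $\theta$ with a permuted copy of
$\theta'$ that avoids the nominal constants of $\theta$.

Sequents have the form $\Sigma:\Gamma\vdash C$, with all formulas over
$\Sigma$. Cut, contraction, the propositional rules, $\forall\Lr$ and
$\exists\Rr$ are as in the intuitionistic sequent calculus, the last two
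with any term over $\Sigma$. The other rules are in
Figure~\ref{fig:rules}.

\begin{figure}[t]
\[
\frac{B\approx B'}{\Sigma:\Gamma,B\vdash B'}\ \mathit{id}\qquad
\frac{\Sigma:\Gamma,B[a/x]\vdash C}{\Sigma:\Gamma,\nabla x.B\vdash C}\ \nabla\Lr\qquad
\frac{\Sigma:\Gamma\vdash B[a/x]}{\Sigma:\Gamma\vdash\nabla x.B}\ \nabla\Rr
\]
\[
\frac{\Sigma,h:\Gamma,B[h\,\vec c/x]\vdash C}{\Sigma:\Gamma,\exists x.B\vdash C}\ \exists\Lr\qquad
\frac{\Sigma,h:\Gamma\vdash B[h\,\vec c/x]}{\Sigma:\Gamma\vdash\forall x.B}\ \forall\Rr
\]
\[
\frac{}{\Sigma:\Gamma\vdash\nat\,0}\qquad
\frac{\Sigma:\Gamma\vdash\nat\,t}{\Sigma:\Gamma\vdash\nat\,(s\,t)}\qquad
\frac{\vdash I\,0\quad\ x:I\,x\vdash I\,(s\,x)\quad\ \Sigma:\Gamma,I\,t\vdash C}
     {\Sigma:\Gamma,\nat\,t\vdash C}\ \nat\Lr
\]
\[
\frac{\{\Sigma':(\pi.B')\theta,\Gamma\sigma\theta\vdash C\sigma\theta\}}
     {\Sigma:A,\Gamma\vdash C}\ \defL\qquad
\frac{\Sigma':\Gamma\sigma\vdash(\pi.B')\theta}{\Sigma:\Gamma\vdash A}\ \defR
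\]
\caption{Rules of \G. In the quantifier rules, $a\notin\supp(B)$,
$h\notin\Sigma$, and $\vec c$ lists $\supp(B)$.}
\label{fig:rules}
\end{figure}

\subsection{Recursive definitions}

A \emph{definition} $\D$ is a set of clauses
$\forall\vec x.(\nabla\vec z.H)\triangleq B$ without nominal constants.
Here $H$ is an atom whose predicate is not $\nat$, the free variables of
$H$ are exactly $\vec x,\vec z$, and those of $B$ are among $\vec x$. We
always assume that $\D$ defines equality at each type by the single
clause $\forall x.\,x=x\triangleq\top$.

We call $B[\vec u/\vec x]$ a \emph{body} of the atom $A$ if
$A=H[\vec u/\vec x][\vec d/\vec z]$ for distinct nominal constants
$\vec d$ that do not occur in $\vec u$. For example, an equation has a
body exactly when its sides are equal. Under the clause
$(\nabla z.\,\name\ z)\triangleq\top$, the atom $\name\ t$ has a body
exactly when $t$ is a nominal constant. If $B_0$ is a body of $A$, then
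$B_0\cas\theta$ is, up to $\approx$, a body of $A\cas\theta$.

The rules \defL\ and \defR\ use the following notation. Given a clause,
let $\vec a$ list $\supp(A)$ and let $\vec c$ be distinct nominal
constants, one for each variable in $\vec z$, that do not occur in the
conclusion. Let $\sigma$ map each $y\in\Sigma$ to $y'\,\vec c$, with
$y'$ new. For new variables $h_j$, let $H'$ and $B'$ come from $H$ and
$B$ by replacing each $x_j$ by $h_j\,\vec a$ and $\vec z$ by $\vec c$.
The rule \defL\ has a premise for every clause, every permutation $\pi$
of $\vec a\,\vec c$, and every $\theta$ without nominal constants such
that $(\pi.H')\theta=A\sigma\theta$. The rule \defR\ uses one such
clause, $\pi$ and $\theta$, where $\theta$ acts only on the $h_j$. In
both rules $\Sigma'$ consists of the variables in the images of the $y'$
and the $h_j$, and $(\pi.B')\theta$ is a body of $A\sigma\theta$.

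Derivations are well-founded trees. As in \cite{GMN08}, they may branch
infinitely at \defL. The definition is \emph{stratified} if its
predicates can be assigned natural numbers as levels so that, in every
clause, no predicate of $B$ has a higher level than that of $H$, and
those to the left of an implication have a lower one. For finite
definitions this is the condition of \cite{GMN08}, up to a renumbering
of the levels. We assume stratification only where we say so.

\subsection{Axioms, induction and co-induction}

We allow a set $\Theta$ of \emph{axioms}. These are closed formulas
without nominal constants that may be inferred in any context. The
classical variant of \G\ has the universal closures of excluded middle
as axioms.

An \emph{inductive} or \emph{co-inductive} predicate $p$ belongs to a
stratified definition, has a level of its own, and has a single clause
$p\,\vec x\triangleq B\,p\,\vec x$. It comes with the first or the
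second of the following schemata, where $S$ is closed and has no nominal
constants:
\[
(\forall\vec x.\,B\,S\,\vec x\supset S\,\vec x)\supset\forall\vec x.\,p\,\vec x\supset S\,\vec x,
\qquad
(\forall\vec x.\,S\,\vec x\supset B\,S\,\vec x)\supset\forall\vec x.\,S\,\vec x\supset p\,\vec x.
\]
The rules of \cite{GMN11} infer the consequent from a derivation of the
antecedent $E$. They are equivalent to the schemata: since $B$ is
monotone, the schemata follow from the rules with the invariants
$\lambda\vec x.\,E\supset S\,\vec x$ and
$\lambda\vec x.\,E\land S\,\vec x$. The nominal abstraction relation of
that paper is the predicate defined by
$\forall f.(\nabla\vec z.\,f\unrhd f\,\vec z)\triangleq\top$.

The following facts about derivations are familiar from
\cite{GMN08,GMN11}.

\begin{lemma}\label{lem:struct}
For any $\D$ and $\Theta$ the following hold.
\begin{enumerate}
\item Derivability is preserved by enlarging $\Sigma$ or $\Gamma$ and by
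  replacing a formula with one that is $\approx$ to it.
\item If $\Sigma:\Gamma\vdash C$ is derivable and
  $\theta:\Sigma\to\Sigma'$, then
  $\Sigma':\Gamma\cas\theta\vdash C\cas\theta$ is derivable.
\item If $B_0$ is a body of $A$, then $B_0\vdash A$ is derivable.
\end{enumerate}
\end{lemma}

\begin{proof}
Enlarging $\Sigma$ is handled by induction on derivations, and the rest
of (1) by \emph{id} and cut. For (2), derive the closed formula obtained
from $\bigwedge\Gamma\supset C$ by binding its nominal constants with
$\nabla$ and then its variables with $\forall$. Cut against it, using
$\forall\Lr$ with the terms of $\theta$ and $\nabla\Lr$ with new
constants. For (3), the sequent $\vec x:B\vdash H[\vec a/\vec z]$
follows from \emph{id} by \defR, where $\pi$ exchanges $\vec a$ with
$\vec c$ and $\theta$ maps $h_j$ to $x_j'$. Now apply (2).
\end{proof}

By part (2), \defL\ may be restricted to complete sets of unifiers
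without changing what is derivable.

\subsection{Trees of substitutions}

\begin{defn}
A \emph{frame} is a rooted tree in which every node has a child, every
node $w$ carries a signature $\Sigma_w$, and every edge from $w$ to a
child $v$ carries a substitution $\Sigma_w\to\Sigma_v$.
\end{defn}

We write $v\ge w$ if $v$ is $w$ or a descendant of $w$. If $B$ is over
$\Sigma_w$, then $B_v$ is the result of applying $\cas\theta$ for each
substitution $\theta$ on the way from $w$ to $v$. A \emph{path} is an
infinite branch. A property of $v$ holds \emph{eventually} from $w$ if
every path through $w$ contains a node $v\ge w$ that has it.

An \emph{interpretation} specifies when $w\Vdash A$, for the atoms $A$
over $\Sigma_w$ other than $\nat\,t$. It must have three properties:
\begin{description}
\item[Invariance:] if $w\Vdash A$ and $A\approx A'$, then $w\Vdash A'$;
\item[Persistence:] if $w\Vdash A$ and $v\ge w$, then $v\Vdash A_v$;
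\item[Locality:] if $v\Vdash A_v$ eventually from $w$, then $w\Vdash A$.
\end{description}
It is extended to all formulas by recursion on the number of logical
symbols. Every node forces $\top$, none forces $\bot$, and
\[
\begin{array}{lcl}
w\Vdash\nat\,t&\text{iff}&\text{eventually $t_v$ is a numeral},\\
w\Vdash B\land C&\text{iff}&w\Vdash B\text{ and }w\Vdash C,\\
w\Vdash B\lor C&\text{iff}&\text{eventually $v\Vdash B_v$ or $v\Vdash C_v$},\\
w\Vdash B\supset C&\text{iff}&\text{for all $v\ge w$, if $v\Vdash B_v$ then $v\Vdash C_v$},\\
w\Vdash\exists x.B&\text{iff}&\text{eventually $v\Vdash B_v[t/x]$ for some $t$ over $\Sigma_v$},\\
w\Vdash\forall x.B&\text{iff}&\text{$v\Vdash B_v[t/x]$ for all $v\ge w$ and all $t$ over $\Sigma_v$},\\
w\Vdash\nabla x.B&\text{iff}&\text{$w\Vdash B[a/x]$ for some $a\notin\supp(B)$}.
\end{array}
\]

\begin{lemma}\label{lem:basic}
Invariance, persistence and locality hold for all formulas. In
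particular, the choices of $B_v$ and of $a$ above are immaterial.
\end{lemma}

\begin{proof}
We use induction on the formula. Invariance holds because permutations
map instances to instances and fresh constants to fresh constants. For
the other two properties, note that $(B[t/x])_v$ is an instance of $B_v$
up to $\approx$, and that it is an instance by a fresh constant if $t$
is a fresh constant. This gives the case of $\nabla$. The clauses for
$\nat$, $\lor$ and $\exists$ say that a persistent condition holds
eventually, and such statements are persistent and local. The formula
$\bot$ is local because every node lies on a path. The cases of $\top$
and $\land$, and persistence for $\supset$ and $\forall$, are immediate.

Suppose that $B\supset C$ is eventually forced from $w$, that $v\ge w$,
and that $v\Vdash B_v$. Every path through $v$ has a node $u\ge v$ that
forces both $B_u$ and $(B\supset C)_u$, and hence $C_u$. So
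$v\Vdash C_v$ by locality for $C$. The argument for $\forall$ is the
same, with an instance $B_v[t/x]$ in the place of $C_v$.
\end{proof}

\begin{defn}
A frame with an interpretation is a \emph{model} of $\D$ and $\Theta$ if
the axioms are forced and, for every node $w$ and every atom $A$ over
$\Sigma_w$ other than $\nat\,t$,
\begin{equation}\label{eq:fix}
w\Vdash A\quad\text{iff}\quad\text{eventually $v$ forces a body of $A_v$}.
\end{equation}
Here the terms $\vec u$ that define a body are taken over $\Sigma_v$. A
sequent $\Sigma:\Gamma\vdash C$ is \emph{valid} in the model if
$w\Vdash\Gamma\cas\vartheta$ implies $w\Vdash C\cas\vartheta$, for all
$w$ and all $\vartheta:\Sigma\to\Sigma_w$.
\end{defn}

A stratified definition has a model on every frame. Interpretations are
closed under intersection, so they form a complete lattice. The right
side of \eqref{eq:fix} is again an interpretation, and it depends
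monotonically on the predicates of the current level. We may therefore
proceed level by level, taking the greatest fixed point for a
co-inductive predicate and the least one otherwise. We call the result
the \emph{standard model} on the frame. It validates the rules for
induction and co-induction, and hence the schemata, because every
formula defines an interpretation by Lemma~\ref{lem:basic}. The same
construction extends any given model to a stratified set of clauses for
new predicates.

Two frames recur below. The \emph{ground frame} is a single path with
empty signatures. In the \emph{open frame}, every node has a child for
every substitution out of its signature.

\section{Soundness and completeness for \G}\label{sec:complete}

Throughout this section $\D$ and $\Theta$ are arbitrary.

\subsection{Soundness}

The main point is that the raising and the permutations in \defL\
account for every way in which an instance of an atom can have a body.

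\begin{lemma}\label{lem:sound}
A derivable sequent is valid in every model.
\end{lemma}

\begin{proof}
We use induction on the derivation. Consider its last rule, a node $w$,
and a substitution $\vartheta$ under which the hypotheses are forced at
$w$. We make two reductions. First, by permuting $\vartheta$, we may
assume that it avoids any given finite set $X$ of nominal constants. We
let $X$ contain those of the conclusion and of the premises being used,
so that $\cas\vartheta$ is ordinary substitution. Second, by persistence
we may pass to a later node and compose $\vartheta$ accordingly, and by
locality it is enough to force the conclusion eventually.

The cases of the axioms, \emph{id}, cut, contraction, the propositional
rules, $\forall\Lr$, $\exists\Rr$ and the right rules for $\nat$ are now
immediate. So are the rules for $\nabla$, since $a$ does not occur in
$B\vartheta$.

For $\forall\Rr$ we must force $B\vartheta[t/x]$ for a given term $t$.
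The members of $X$ other than $\vec c$ do not occur in $B\vartheta$, so
by invariance we may assume that they do not occur in $t$. Extend
$\vartheta$ by $h\mapsto\lambda\vec c.\,t$. The extension avoids $X$,
and the premise applies. For $\exists\Lr$, make the same extension at a
node where a witness $t$ is available.

For $\nat\Lr$, pass to a node where $t\vartheta$ is a numeral $s^k0$.
The first two premises show, by induction on $k$, that $I\,(s^k0)$ is
forced there. The third premise then gives $C\vartheta$.

For \defR, map each $y'$ to the vacuous abstraction
$\lambda\vec c.\,y\vartheta$, and map any other variables of $\Sigma'$
to new nominal constants. This substitution avoids $X$, and its
composite with $\sigma$ is $\vartheta$. The premise therefore shows that
a body of $A\vartheta$ is forced.

For \defL, pass to a node, again called $w$, where a body of
$A\vartheta$ is forced. Thus
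\[
A\vartheta=H[\vec u/\vec x][\vec d/\vec z]\qquad\text{and}\qquad
w\Vdash B[\vec u/\vec x]
\]
for some clause. Let $\vec a$ and $\vec c$ be as in the rule for this
clause, and let $X$ consist of $\vec c$ and the nominal constants of the
conclusion. The members of $X$ outside $\vec a$ do not occur in
$A\vartheta$, so we may assume that they do not occur in $\vec u$ or
$\vec d$. Next, for each $d_i$ that is not in $\vec a$, exchange $d_i$
with $c_i$ in $\vartheta$, $\vec u$ and $\vec d$. This permutation fixes
the conclusion of the rule, so it preserves the displayed facts and
changes $\Gamma\vartheta$ and $C\vartheta$ only up to $\approx$.

Now $\vec d$ is contained in $\vec a\,\vec c$. Choose a permutation
$\pi$ of $\vec a\,\vec c$ with $\pi.\vec c=\vec d$, and put
\[
\xi(y')=\lambda\vec c.\,y\vartheta,\qquad
\xi(h_j)=\lambda(\pi.\vec a).\,u_j .
\]
The only members of $X$ in $y\vartheta$ are among $\vec c$. Since
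$\vec d$ does not occur in $u_j$, the only members of $X$ in $u_j$ are
among $\pi.\vec a$. So $\xi$ avoids $X$. Also
\[
(\pi.H')\xi=H[\vec u/\vec x][\vec d/\vec z]=A\vartheta=A\sigma\xi,
\qquad (\pi.B')\xi=B[\vec u/\vec x].
\]
Replace the variables and the nominal constants in the range of $\xi$ by
distinct new variables. These constants do not occur in $\pi.H'$ or
$A\sigma$, so the result is a unifier $\theta$ without nominal
constants. Moreover $\xi$ is $\theta$ followed by a substitution that
avoids $X$. Applying the premise for $\pi$ and $\theta$ to that
substitution gives $w\Vdash C\vartheta$.
\end{proof}

\subsection{Completeness}

We turn the failure of a sequent into a tree. The substitutions on its
edges are those produced by \defL. The rule $\nat\Lr$ does not split a
sequent into cases, so we first reduce $\nat$ to equations. Let
\[
N=\lambda x.\,\exists f.\ (\lambda u.\,f\,(s\,u))=(\lambda u.\,s\,(f\,u))\ \land\ x=f\,0 .
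\]

\begin{lemma}\label{lem:num}
The sequent $\nat\,t\vdash N\,t$ is derivable. If a term $f$ makes the
two sides of the first equation in $N$ equal, then $f\,0$ is a numeral.
\end{lemma}

\begin{proof}
Use $\nat\Lr$ with the invariant $N$. The witness for $0$ is
$\lambda u.\,u$. If $f$ is a witness for $x$, then
$\lambda u.\,s\,(f\,u)$ is a witness for $s\,x$: the required equations
follow from the given ones by applying $s$ to both sides, which is
justified by \defL\ and \defR\ for equality.

For the second claim, write the normal form of $f\,u$ as $s^k r$, where
the head of $r$ is not $s$. The equation gives $r[s\,u/u]=s\,r$. If the
head of $r$ were not $u$, it would also be the head of $r[s\,u/u]$,
which is impossible. Since $u$ has base type, $r=u$. Hence $f\,0=s^k0$.
\end{proof}

A \emph{state} is a pair $(\Sigma,\Gamma)$, with $\Gamma$ finite, such
that $\Sigma:\Gamma\vdash\bot$ is not derivable. An \emph{extension} of
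it is a substitution $\theta:\Sigma\to\Sigma'$ together with a state
$(\Sigma',\Gamma')$ such that $\Gamma'$ contains $\Gamma\cas\theta$ up
to $\approx$. The extension \emph{settles} a disjunction, an existential
formula or a defined atom $E$ if $\Gamma'$ contains, up to $\approx$, a
disjunct, an instance or a body of $E\cas\theta$, respectively. Formulas
of other forms are settled by every extension.

\begin{lemma}\label{lem:ext}
Suppose that $\Sigma:\Gamma\vdash E$ is derivable and that
$\Sigma:\Gamma\vdash C$ is not. Then $(\Sigma,\Gamma)$ has an extension
that settles $E$ and for which $\Sigma':\Gamma'\vdash C\cas\theta$ is
not derivable.
\end{lemma}

\begin{proof}
If $E$ has none of the three forms, take the identity. Otherwise,
$\Sigma:\Gamma,E\vdash C$ is not derivable, by cut. So some premise of
$\lor\Lr$, $\exists\Lr$ or \defL, applied to $E$, is not derivable. Its
left side is a state, and it gives the extension. For $\lor\Lr$ and
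$\exists\Lr$ the substitution is an inclusion. For \defL\ it is the
composite $\sigma\theta$ of the rule. The nominal constants of this
composite lie among $\vec c$, so it avoids those of $\Gamma$, $E$ and
$C$, and we have already noted that $(\pi.B')\theta$ is a body of
$E\sigma\theta$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:main}
A sequent is derivable from $\D$ and $\Theta$ if and only if it is valid
in every model of $\D$ and $\Theta$.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:sound}. For the other, suppose that
$\Sigma_0:\Gamma_0\vdash C_0$ is not derivable. We build a frame whose
nodes are labelled by states $(\Sigma_w,\Gamma_w)$, with
$(\Sigma_0,\Gamma_0)$ at the root. Say that $w$ \emph{derives} $B$ if
$\Sigma_w:\Gamma_w\vdash B$ is derivable.

Enumerate the formulas over each signature. Enumerate all pairs of
numbers as $(i_n,j_n)$ in such a way that $i_n\le n$. For a node $w$ of
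depth $n$, let $E$ be the $j_n$-th formula over the signature of its
ancestor at depth $i_n$. The \emph{task} of $w$ is $E_w$ if $w$ derives
this formula, and it is $\top$ otherwise. The children of $w$ are all
the extensions of its state that settle its task. There is at least one,
by Lemma~\ref{lem:ext} with $C=\bot$. The frame has three properties.
\begin{enumerate}
\item[(a)] If $w$ derives $B$ and $v\ge w$, then $v$ derives $B_v$. This
  is Lemma~\ref{lem:struct}.
\item[(b)] If $w$ does not derive $B$, then there is a path through $w$
  on which no $v\ge w$ derives $B_v$. To obtain it, apply
  Lemma~\ref{lem:ext} repeatedly to the current task.
\item[(c)] If $w$ derives a disjunction, an existential formula or a
  defined atom $E$, then eventually $v$ derives a disjunct, an instance
  or a body of $E_v$. Indeed, by (a) and the enumeration, every path
  through $w$ has a node $u\ge w$ whose task is $E_u$.
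\end{enumerate}

Let $w$ force a defined atom when it derives it. This is an
interpretation by Lemma~\ref{lem:struct}, (a) and (b). We claim that,
for every formula,
\begin{equation}\label{eq:truth}
w\Vdash B\quad\text{iff}\quad w\text{ derives }B.
\end{equation}
The proof is by induction on the number of logical symbols.

If $w\Vdash\nat\,t$, then $\nat\,t_v$ is eventually derived by the right
rules, so $w$ derives $\nat\,t$ by (b). Conversely, if $w$ derives
$\nat\,t$, then it derives $N\,t$. By (c), on every path we reach a node
that derives both equations of $N$ for some term $f$. By (c) again, we
reach a later node at which both have bodies, so that their sides are
equal. There $t$ has become a numeral, by Lemma~\ref{lem:num}.

The case of $\bot$ holds by the definition of a state. Those of $\top$,
$\land$ and $\nabla$ hold because these formulas are derivable exactly
when their immediate constituents are. For $\lor$ and $\exists$, a
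derived formula is forced by (c), and a forced formula is derived by the
right rules and (b).

A derived implication or universal formula is forced, by (a) and cut.
Suppose that $w$ does not derive $B\supset C$. Then
$\Sigma_w:\Gamma_w,B\vdash C$ is not derivable. Apply
Lemma~\ref{lem:ext} to this sequent and the task of $w$. The resulting
extension also extends the state of $w$, so it is a child $v$. This
child derives $B_v$ but not $C_v$, and so $w\nVdash B\supset C$.

Suppose that $w$ does not derive $\forall x.B$. Then
$\Sigma_w,h:\Gamma_w\vdash B[h\,\vec c/x]$ is not derivable. Apply
Lemma~\ref{lem:ext} in the same way and restrict the resulting
substitution $\theta$ to $\Sigma_w$. We obtain a child $v$ that does not
derive $(B[h\,\vec c/x])\cas\theta$. This formula is an instance of
$B_v$, so $w\nVdash\forall x.B$. This proves \eqref{eq:truth}.

By \eqref{eq:truth} the axioms are forced. Condition \eqref{eq:fix}
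holds from left to right by (c), and from right to left by
Lemma~\ref{lem:struct}(3) and (b). So we have a model. Its root forces
$\Gamma_0$ and does not force $C_0$.
\end{proof}

The theorem applies in particular when $\Theta$ consists of the schemata
for induction and co-induction. In the classical case no branching is
needed.

\begin{cor}
If $\Theta$ contains excluded middle, then a sequent is derivable if and
only if it is valid in every model whose frame is a single path.
\end{cor}

\begin{proof}
In the frame just constructed, use (b) to choose a path on which $C_0$
is never derived. Take this path as a new frame, and force a defined
atom if it is derived at some later node of the path. By induction, the
same then holds for all formulas. The cases of $\supset$ and $\forall$
use (c) for the derivable formulas $B\lor\neg B$ and
$(\forall x.B)\lor\exists x.\neg B$, together with the fact that no node
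derives $\bot$. The other cases, and \eqref{eq:fix}, follow from (a) and
(c) as before.
\end{proof}

\section{Least and greatest fixed points}\label{sec:fix}

In the models of Theorem~\ref{thm:main}, an inductive predicate is least
only among the definable ones, and dually for co-induction. We now show
that standard models suffice for the statements that originally
motivated logics of definitions.

A \emph{specification} is a set of clauses indexed by heights, in the
manner of \cite{GMN08}. Each head has the form $p\,(s\,n)\,\vec t$. Each
right side is built by $\top,\land,\lor,\exists,\nabla$ from equations
and from atoms $q\,n\,\vec u$ of the specification. A \emph{judgment} is
built by the same connectives from equations and from formulas
$\exists n.\,\nat\,n\land p\,n\,\vec t$. Typing, evaluation and
transition relations are judgments.

A judgment, possibly with free variables, \emph{holds} if it can be
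verified in finitely many steps by choosing disjuncts, witnesses, fresh
constants and bodies, where $\nat$ is accepted exactly of the numerals.
This property is preserved by $\cas\theta$.

\begin{lemma}\label{lem:judg}
In every model, a judgment $J$ is forced at $w$ if and only if
eventually $J_v$ holds.
\end{lemma}

\begin{proof}
The stated equivalence is true of equations by \eqref{eq:fix}, and of
$\nat\,t$ by definition. It is preserved by $\land,\lor,\exists$ and
$\nabla$, because holding is persistent. By \eqref{eq:fix} and induction
on $k$, it is therefore true of the atoms $p\,(s^k0)\,\vec t$. The
height in a judgment eventually becomes a numeral, so the lemma follows.
\end{proof}

Thus the meaning of a formula built from judgments is fixed by the tree
alone. The \emph{must-formulas} are built from judgments, $\bot$, and
atoms of inductive or co-inductive predicates, by
$\land,\lor,\exists,\forall,\nabla$ and implications whose antecedent is
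a judgment. The usual clauses for simulation and bisimulation have
must-formulas as their right sides.

\begin{theorem}\label{thm:must}
Let $\D$ consist of equality, a specification, and finitely many
inductive and co-inductive predicates whose right sides are
must-formulas. For a closed must-formula $C$, the following are
equivalent.
\begin{enumerate}
\item $C$ is derivable, with induction and co-induction, from an
  extension of $\D$ by clauses with right side $\top$ for new
  predicates.
\item $C$ is forced in the standard model on every frame.
\item $C$ is forced in the standard model on the open frame.
\end{enumerate}
If there are no co-inductive predicates, no extension is needed.
\end{theorem}

\begin{proof}
Soundness gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial.
Assume (3). In the open frame, the tree above a node is determined by
its signature. Hence so is the standard model there, and we may simply
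call a formula \emph{true} when it is forced. Truth is preserved by
$\cas\theta$. It does not depend on unused variables of the signature,
since these can be added or substituted away. There is a path of
identity substitutions through every node. So a true disjunction has a
true disjunct, a true existential formula has a true instance, and a
judgment is true exactly when it holds.

For every co-inductive $p$, add a predicate $S_p$. For every true atom
$p\,\vec t$, add the clause
$\forall\vec x.(\nabla\vec z.\,S_p\,\vec t\,')\triangleq\top$. Here
$\vec x$ lists the variables of $\vec t$, and $\vec t\,'$ is $\vec t$
with its nominal constants replaced by $\vec z$. Since truth is
preserved by $\cas\theta$, an atom $S_p\,\vec t$ has a body exactly when
$p\,\vec t$ is true.

Let $M$ be any model of the extended definition and the schemata. Say
that a formula \emph{transfers} if, at every node $w$ of $M$, each of
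its true substitution instances over $\Sigma_w$ is forced. By
Theorem~\ref{thm:main}, it suffices to show that $C$ transfers.

A must-formula transfers if its inductive and co-inductive atoms do. For
judgments this is Lemma~\ref{lem:judg}. The cases of
$\bot,\land,\lor,\exists,\forall$ and $\nabla$ follow from the
properties of truth just listed. Suppose that $J\supset B$ is true and
that a node of $M$ forces $J$. Then eventually $J_v$ holds, so $B_v$ is
true and hence forced, and locality applies. This argument also works if
an atom $p\,\vec t$ is read differently in the open frame, by any
interpretation that depends only on signatures, or differently in $M$.

It remains to treat the atoms, which we do by induction on levels. Let
$p$ be inductive. In the open frame, read $p$ as the set $Q$ of atoms
all of whose substitution instances are forced in $M$. These atoms
transfer by definition. So if $B\,p\,\vec t$ is true under this reading,
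all its instances are forced in $M$, and $p\,\vec t$ is in $Q$ by
\eqref{eq:fix}. Hence $Q$ contains the least fixed point, as required.

Let $p$ be co-inductive. If $p\,\vec t$ is true, then $S_p\,\vec t$ is
forced in $M$. Reading $p$ as $S_p$ in $M$, we see that
$B\,S_p\,\vec t$ is forced whenever $B\,p\,\vec t$ is true. Now suppose
that a node of $M$ forces $S_p\,\vec t$. Then eventually $p\,\vec t_v$
is true, so $B\,p\,\vec t_v$ is true and $B\,S_p\,\vec t_v$ is forced.
By locality, $M$ forces
$\forall\vec x.\,S_p\,\vec x\supset B\,S_p\,\vec x$. The co-induction
schema now shows that every true atom $p\,\vec t$ is forced.
\end{proof}

For example, $\forall\vec x.\,J\supset J'$ is derivable in the original
\G\ exactly when $J'\cas\theta$ holds whenever $J\cas\theta$ does. Type
preservation, confluence and weak normalization have this form.

The infinite extension in (1) cannot be avoided. From finite
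definitions, derivability is given by an arithmetical inductive
definition and so is $\Pi^1_1$. On the other hand, a co-inductive clause
$p\,e\,n\triangleq\exists m.\,J\,e\,n\,m\land p\,e\,m$ can say that node
$n$ of the $e$-th primitive recursive tree lies on an infinite branch.
This property is $\Sigma^1_1$-complete. Hence Theorem~\ref{thm:main}
would be false for general co-induction if only standard models were
admitted.

\section{The strength of finite derivations}\label{sec:finite}

In this section there are finitely many ordinary constants, and
definitions are finite apart from the clauses for equality. They define
addition and multiplication by the usual Horn clauses. For a sentence
$\varphi$ of arithmetic, let $\varphi^\flat$ be obtained by using these
predicates and relativizing the quantifiers to $\nat$.

\begin{prop}\label{prop:true}
For stratified $\D$, the formula $\varphi^\flat$ is derivable if and
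only if $\varphi$ is true.
\end{prop}

\begin{proof}
In any model, \eqref{eq:fix} gives addition and multiplication their
usual values on numerals. A term of which $\nat$ is forced eventually
becomes a numeral. By locality and induction on $\varphi$, a node
therefore forces $\varphi^\flat$ exactly when $\varphi$ is true. Models
exist, so Theorem~\ref{thm:main} applies.
\end{proof}

No implementation can therefore capture all of \G. We call a derivation
\emph{finite} if it is a finite tree in which \defL\ uses finite
complete sets of unifiers, and the completeness of each such set is
provable in Heyting arithmetic (\HA). The last condition ensures that no
arithmetical knowledge is hidden in a case analysis. It is met by
higher-order pattern unification \cite{Miller91}, on which Abella is
based, since the correctness of that algorithm needs only elementary
inductions on normal forms.

We compare finite derivations with the following theories. The theory
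$\hID^i_{<\omega}$ extends \HA\ by finitely iterated fixed points of
strictly positive operators, with induction on numbers for all formulas.
The theory $\ID^i_{<\omega}$ adds the schema saying that these fixed
points are least. Their classical versions are $\hID_{<\omega}$ and
$\ID_{<\omega}$. We use three published results.
\begin{enumerate}
\item[(F1)] $\hID^i_{<\omega}$ is conservative over \HA\ for all
  arithmetical formulas \cite[Theorem~1]{Arai}.
\item[(F2)] $\ID_{<\omega}$ has the same arithmetical theorems as \PCA,
  and the same $\Pi^0_2$ theorems as $\ID^i_{<\omega}$ \cite{BFPS}; see
  also \cite{AT}.
\item[(F3)] \PCA\ proves that positive arithmetical operators have least
  and greatest fixed points, and it proves arithmetical transfinite
  recursion \cite{BFPS,Simpson}.
\end{enumerate}
The ordinals of \HA, $\hID_{<\omega}$ and \PCA\ are $\varepsilon_0$,
$\Gamma_0$ \cite{Feferman} and $\psi_0(\Omega_\omega)$, respectively.

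The upper bounds come from formalizing the ground frame. Code closed
normal terms by numbers. Substitution followed by normalization,
permutation, and the computation of supports are primitive recursive,
and \HA\ proves their usual properties. Take a symbol $p^\sharp$ for
each defined predicate. On the ground frame the word ``eventually'' is
vacuous, so the forcing clauses translate each formula $B$ into a
formula $B^\sharp$ of arithmetic with these symbols. The connectives are
unchanged, quantifiers range over codes, $\nabla$ picks the first fresh
nominal constant, and $\nat\,t$ says that $t$ is a numeral.

Let $\HA(\D)$ be \HA, with induction for the extended language, together
with two kinds of axioms. The first says that each $p^\sharp$ is
invariant under permutations. The second is \eqref{eq:fix}: an atom is
true exactly when one of its bodies is.

\begin{lemma}\label{lem:arith}
If a closed formula $C$ has a finite derivation from $\D$ and $\Theta$,
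then $C^\sharp$ is provable in $\HA(\D)$ from the translations of the
axioms in $\Theta$.
\end{lemma}

\begin{proof}
Treat the nominal constants of a formula as further parameters. By
induction on $B$, the theory $\HA(\D)$ proves that $B^\sharp$ is
invariant under permutations of its parameters, that any fresh constant
may be used for $\nabla$, and that $\sharp$ commutes with substitution.
On the ground frame, these and \eqref{eq:fix} are the only facts about
forcing that the proof of Lemma~\ref{lem:sound} needs. Its other steps
are intuitionistic logic, primitive recursive operations on terms, and
one induction on numbers for each use of $\nat\Lr$. In the case of
\defL, the unifier $\theta$ constructed there is, provably in \HA, an
instance of one in the given finite set, and we use the corresponding
premise. So $\HA(\D)$ proves the validity of each of the finitely many
sequents in turn.
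\end{proof}

\begin{theorem}\label{thm:strength}
Let $\varphi$ be a sentence of arithmetic. Then $\varphi^\flat$ has a
finite derivation from some stratified definition
\begin{enumerate}
\item without axioms, if and only if \HA\ proves $\varphi$;
\item with excluded middle, if and only if $\hID_{<\omega}$ proves
  $\varphi$;
\item with induction, co-induction and excluded middle, if and only if
  \PCA\ proves $\varphi$.
\end{enumerate}
If $\varphi$ is $\Pi^0_2$, then (3) also holds without excluded middle.
\end{theorem}

\begin{proof}
We start with the implications from left to right. The theory $\HA(\D)$
proves $(\varphi^\flat)^\sharp\leftrightarrow\varphi$, by induction on
numerals for addition and multiplication. By Lemma~\ref{lem:arith}, it
is therefore enough to interpret $\HA(\D)$ and the axioms.

Let $\kappa$ rename the nominal constants of a tuple of terms in the
order of their first occurrence. Two tuples then have the same image
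exactly when they differ by a permutation. Level by level, choose sets
$X_p$ such that
\[
X_p(\vec t)\ \leftrightarrow\ \text{some body of $p\,\vec t$ is true when each $q^\sharp$ is read as $X_q\circ\kappa$}.
\]
By stratification, the right side is strictly positive in the sets of
the current level, and these can be coded as one set. Read $p^\sharp$ as
$X_p\circ\kappa$. This predicate is invariant by construction. Hence the
right side above is invariant, and \eqref{eq:fix} follows. We have
interpreted $\HA(\D)$ in $\hID^i_{<\omega}$, and its classical version
in $\hID_{<\omega}$. With (F1), this gives the upper bounds in (1) and
(2).

For (3), work in \PCA\ and use (F3) to choose greatest fixed points for
co-inductive predicates and least ones otherwise. For an invariant $S$,
the formula $S^\sharp$ is arithmetical in the chosen sets, so it defines
a set. That set equals $S^\sharp\circ\kappa$. The schemata follow.

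We turn to the converse implications. The rule $\nat\Lr$ gives induction
for a formula $B$ with parameters $\vec y$: use the invariant which says
that, for all $\vec y$, the base case and the step together imply $B$.
It follows that addition and multiplication are total and functional,
and hence that $\flat$ interprets \HA. Only first-order unification is
used.

A fixed point of a strictly positive operator $\Phi$ is interpreted by
the clause
\[
p\,n\ \triangleq\ \nat\,n\land\Phi^\flat(p,n).
\]
Placing $p$ at a new and sufficiently high level keeps the definition
stratified. If $p$ is declared inductive, we also obtain the schema
saying that it is least; parameters are absorbed into the invariant as
before. Classically, every positive operator is equivalent to a strictly
positive one. Thus $\flat$ interprets $\hID_{<\omega}$,
$\ID^i_{<\omega}$ and $\ID_{<\omega}$ in the corresponding logics, and
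(F2) completes the proof.
\end{proof}

Proofs by logical relations, such as the one reported in \cite{GMN08},
use definitions that are not stratified \cite{GMN12}. To cover them,
call $p$ \emph{recursive} if it has a level of its own and the following
holds for some primitive recursive measure, with values in the natural
numbers, that is invariant under permutations. Provably in \HA, whether
$p\,\vec t$ has a true body depends only on lower predicates and on the
values of $p$ at tuples of smaller measure. Tait's reducibility
predicate is recursive, with the size of the type as its measure.

\begin{cor}\label{cor:F}
The arithmetical statement of normalization for System~F is derivable in
\G. It has no finite derivation, even with induction, co-induction,
excluded middle and recursive predicates. The corresponding statement
for G\"odel's System~T has a finite derivation with inductive
predicates, but it has none in the logic of \cite{GMN08}.
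\end{cor}

\begin{proof}
The first claim is Proposition~\ref{prop:true}. Lemma~\ref{lem:arith}
does not assume stratification. For a recursive predicate, the set $X_p$
exists in \PCA\ by recursion on the measure, using (F3). So the upper
bound in Theorem~\ref{thm:strength}(3) is unchanged. Normalization for
System~F is not provable even in full second-order arithmetic
\cite{GLT}. Normalization for System~T is a $\Pi^0_2$ sentence that is
provable in \PCA, by Tait's argument, and not provable in \HA\
\cite{GLT}.
\end{proof}

The negative statements do not depend on an arithmetical encoding of
syntax. By Lemma~\ref{lem:arith}, they apply to any formula $C$ such
that $C^\sharp$ implies normalization in $\HA(\D)$. In particular, they
apply to a formulation in $\lambda$-tree syntax whose adequacy is proved
by elementary means.

\section{Examples}\label{sec:examples}

We use small frames to justify the claims of the introduction.
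Definitions are stratified, and capital letters in clauses are
universally quantified.

\paragraph{Decidability of equality}
Let $E$ be $\forall x,y.\,(x=y\lor x\neq y)$. The ground frame forces
$E$. In the open frame, every node has a child whose signature contains
two distinct variables. Their equation is not forced there, because of
the path of identities. Its negation is not forced either, because the
variables can be identified. So the open frame forces $\neg E$. Neither
$E$ nor $\neg E$ is derivable, and neither frame is complete by itself.

\paragraph{Numbers that may go on forever}
Define $\pre\ 0\ X\triangleq\top$ and
$\pre\ (s\,N)\ (s\,X)\triangleq\pre\ N\ X$. Thus $\pre\ n\ x$ says that
$x$ begins with $n$ successors. Consider the formula
\[
\forall x.\ [\forall n.\,\nat\,n\supset(\nat\,x\lor\pre\ n\ x)]\ \supset\
[\nat\,x\lor\forall n.\,(\nat\,n\supset\pre\ n\ x)].
\]
It is true in every Kripke model in which $\nat$ holds, at each world,
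just of the numerals. Indeed, a world that forces the antecedent and not
$\nat\,x$ forces $\pre\ n\ x$ for every numeral $n$.

Now take a frame with nodes $w_0,w_1,\ldots$, where $w_k$ has signature
$\{x_k\}$. One edge from $w_k$ leads to $w_{k+1}$ and carries
$x_k\mapsto s\,x_{k+1}$. The other carries $x_k\mapsto0$ and leads to a
copy of the ground frame. The root forces the antecedent for $x_0$,
since on every path this variable either becomes a numeral or acquires
arbitrarily many successors. But no $w_k$ forces either disjunct of the
consequent. The first fails on the path through all the $w_j$, and the
second fails on leaving that path. So the formula is not derivable, and
no class of Kripke models with standard numbers is complete for \G.

\paragraph{Names}
When no head contains $\nabla$, the logic \G\ reduces to Tiu's \LG\
\cite{Tiu06}. The semantics shows precisely what the extension in
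\cite{GMN08} adds. The first part below does not follow directly from
cut-elimination, because induction invariants may mention the new
predicates.

\begin{prop}\label{prop:names}
Let $\D$ be stratified and have no $\nabla$ in its heads.
\begin{enumerate}
\item If a sequent in the language of $\D$ is derivable after adding
  stratified clauses for new predicates, possibly with $\nabla$ in their
  heads, then it is derivable from $\D$ alone.
\item No formula $B\,x$ in the language of $\D$ is provably equivalent
  to $\name\ x$.
\end{enumerate}
\end{prop}

\begin{proof}
Every model of $\D$ extends to the new predicates, so (1) follows from
Theorem~\ref{thm:main}. For (2), take the standard model on a single
path with constant signature $\{y\}$ and identity substitutions. Let $a$
be a nominal constant of the same type as $y$ that does not occur in
$B$. Exchanging $y$ with $a$ maps bodies to bodies for the clauses of
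$\D$. It also respects each forcing clause, where for $\nabla$ we choose
a fresh constant other than $a$. By induction on the construction of the
least fixed points, it preserves forcing for formulas in the language of
$\D$. So $B\,y$ is forced exactly when $B\,a$ is. However, $\name\ a$ is
forced and $\name\ y$ is not.
\end{proof}

\section{Related work}

\parag{Models of $\nabla$}
Miculan and Yemane interpret $\nabla$ in a category of presheaves
\cite{MY}. Sch\"opp proves completeness for a classical first-order
logic with $\nabla$ \cite{Schopp}. Goubault-Larrecq proves completeness
of a classical variant of the logic of \cite{MT05} for Henkin structures
over one base type \cite{GL}. Gabbay and Cheney relate $\nabla$ to
nominal logic \cite{GC}. These works aim at models that need not be made
of terms, and their completeness results do not cover case analysis on
definitions or induction. Our models are made of terms, as \defL\
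suggests they should be. The operation $\cas\theta$ on which they rest
is taken from \cite{GMN11}.

\parag{Beth models and $\omega$-logic}
Forcing along paths, and the construction of a tree by a fair
enumeration of tasks, are standard in intuitionistic logic \cite{TvD}.
Completeness of the $\omega$-rule for standard numbers goes back to
Henkin and Orey \cite{Orey}, and Nadel studied infinitary intuitionistic
logic \cite{Nadel}. Equations whose solutions are the Church numerals
are familiar from undecidability proofs for unification \cite{Goldfarb}.
What we add is that the existing rules of \G, with raising and
permutations, match trees of substitutions exactly, so that no
$\omega$-rule or further axiom has to be supplied. Completeness relative
to definable invariants is known for first-order inductive definitions
without binding \cite{BS}.

\parag{Adequacy of encodings}
Provability has been shown to coincide with bisimilarity for noetherian
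transition systems \cite{MMP} and for the finite $\pi$-calculus
\cite{TM10}. Theorem~\ref{thm:must} is a statement of this kind for
arbitrary specifications and infinite behavior, with truth in the open
frame as the intended meaning.

\parag{Consistency and strength}
Definitions for logical relations have been justified by Tiu
\cite{Tiu12} and by Baelde and Nadathur \cite{BN}. Guermond and Nadathur
combine the former approach with inductive definitions \cite{GN}, and
Guermond adds $\nabla$ \cite{Guermond}. These papers establish
consistency or normalization and do not characterize what is provable.
The ordinal analyses and conservation theorems used in
Section~\ref{sec:finite} are due to the authors cited there. Our part is
the reduction of \G\ to those theories.

\section{Future work}

We expect trees of substitutions to yield a complete semantics for the
logic with local signatures of \cite{MT05} as well, once invariance
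under permutations is dropped. Finite derivations call for a semantics
of their own. It will need nonstandard numbers, and nonstandard
solutions of equations such as the one in Lemma~\ref{lem:num}. Finally,
the frames of Section~\ref{sec:examples} have finite descriptions. A
search for such frames could show a user of Abella that a conjecture,
although true of closed terms, cannot be proved as stated.

\end{document}
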